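\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\F}{{\mathsf F}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bB}{{\boldsymbol B}}
\newcommand{\bE}{{\boldsymbol E}}
\newcommand{\bI}{{\boldsymbol I}}
\newcommand{\bM}{{\boldsymbol M}}
\newcommand{\bP}{{\boldsymbol P}}
\newcommand{\bQ}{{\boldsymbol Q}}
\newcommand{\bR}{{\boldsymbol R}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bU}{{\boldsymbol U}}
\newcommand{\bV}{{\boldsymbol V}}
\newcommand{\bW}{{\boldsymbol W}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bY}{{\boldsymbol Y}}
\newcommand{\bZ}{{\boldsymbol Z}}
\newcommand{\bD}{{\boldsymbol \Delta}}
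\newcommand{\Xn}{\bX^{\natural}}
\newcommand{\Mn}{\bM^{\natural}}
\newcommand{\Mh}{\widehat{\bM}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Tr}{\mathrm{Tr}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Convergence Proof for Nonconvex Matrix Factorization\\ from Rank-One Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the recovery of an $n\times n$ positive semidefinite matrix of rank $r$ from Gaussian rank-one measurements. For well-conditioned matrices, Li, Ma, Chen and Chi proved that spectrally initialized gradient descent converges linearly from $O(nr^4\log n)$ samples, and that its iterates remain incoherent with the sensing vectors. We give a short, self-contained proof of their theorem. We keep their leave-one-out sequences, but replace both the analysis of the Hessian and the eigenvector perturbation theory by one exact identity for a difference of two gradients. The remaining induction involves only two distances. The argument also proves more: the step size need not shrink with the dimension, the iteration complexity is linear in $r$, and the incoherence bound holds at all times.
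\end{abstract}

\section{Introduction}

Let $\Mn=\Xn\bX^{\natural\top}$ be an unknown matrix, where $\Xn\in\mathbb{R}^{n\times r}$ has full column rank. We wish to recover it from the \emph{rank-one measurements}
\begin{equation}\label{eq:model}
y_i=\ba_i^\top\Mn\ba_i=\|\ba_i^\top\Xn\|_2^2,\qquad i=1,\dots,m,
\end{equation}
where the sensing vectors $\ba_i\sim\mathcal{N}(\boldsymbol 0,\bI_n)$ are independent and known. The case $r=1$ is real phase retrieval \cite{CLS}. Higher ranks arise in covariance sketching \cite{CCG} and quantum state tomography \cite{KRT}.

\subsection{Main Contributions}

The most direct method is gradient descent on the nonconvex loss
\begin{equation}\label{eq:loss}
f(\bX)=\frac1{4m}\sum_{i=1}^m\big(\|\ba_i^\top\bX\|_2^2-y_i\big)^2,\qquad \bX\in\mathbb{R}^{n\times r}.
\end{equation}
Li, Ma, Chen and Chi \cite[Theorem 1]{LMCC} showed that, after a spectral initialization, this method converges linearly with no regularization and no resampling. They also showed that the error seen by each individual sensing vector decays at the same rate. We prove both statements at full strength, and simplify the argument in three ways.
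\begin{itemize}
\item \emph{No Hessian.} The original proof establishes restricted strong convexity by covering the base point, the direction and the radius, and then integrates the Hessian along segments. We compare two gradients by an exact identity. The only curvature estimate it requires is the usual lower isometry on low-rank matrices, which does not involve $\Xn$.
\item \emph{No eigenvector perturbation theory.} The original proof uses the Davis--Kahan theorem and tracks separately how the eigenvectors, the eigenvalues and a scalar shift react to the removal of a sample. We apply the same identity once more and take one inner product.
\item \emph{No rotations in the induction.} The original induction has three hypotheses and uses three families of alignment matrices, which are compared through \cite[Lemma 37]{MWCC}. Ours has two rotation-invariant hypotheses. The sharp incoherence bound is read off after the induction is complete.
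\end{itemize}
Apart from textbook linear algebra and probability, the only result we quote is the standard net bound for the spectral norm. All concentration estimates are proved here.

\subsection{Two Elementary Observations}

For a symmetric matrix $\bB$ and a factor $\bX$, put
\begin{equation}\label{eq:T}
\cT(\bB)=\frac1m\sum_{i=1}^m(\ba_i^\top\bB\ba_i)\,\ba_i\ba_i^\top,\qquad \bR(\bX)=\cT(\bX\bX^\top-\Mn).
\end{equation}
Then $\nabla f(\bX)=\bR(\bX)\bX$. The first observation is the product rule at the midpoint:
\[
\nabla f(\bX)-\nabla f(\bZ)=\cT(\bX\bX^\top-\bZ\bZ^\top)\,\frac{\bX+\bZ}2+\frac{\bR(\bX)+\bR(\bZ)}2\,(\bX-\bZ).
\]
The inner product of the first term with $\bX-\bZ$ is a sum of squares, and it drives the contraction. The second term is harmless once the residual matrices at the two endpoints have small spectral norm.

The second observation is that, with high probability, every symmetric $\bB$ satisfies
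\[
\|\cT(\bB)\|\lesssim\|\bB\|_*+\frac nm\max_i|\ba_i^\top\bB\ba_i|.
\]
Because of the factor $n/m$, the residual $\bR(\bX)$ is small near $\Xn$ as soon as $\max_i\|\ba_i^\top\bX\|_2\lesssim\sqrt{\log n}\,\|\Xn\|_\F$. This crude condition does not refer to an alignment of $\bX$ with $\Xn$, so no alignment has to be carried through the induction.

\subsection{Notations}

The spectral, Frobenius and nuclear norms are written $\|\cdot\|$, $\|\cdot\|_\F$ and $\|\cdot\|_*$, and $\langle\cdot,\cdot\rangle$ is the trace inner product. Singular values are ordered as $\sigma_1\ge\sigma_2\ge\cdots$, and $\mathcal{O}^{r\times r}$ is the orthogonal group. Both $u\lesssim v$ and $u=O(v)$ mean that $|u|\le Cv$ for a universal constant $C$. We assume $n\ge2$.

\section{Algorithms and Main Results}

We work under the model \eqref{eq:model} and write $\kappa=\sigma_1^2(\Xn)/\sigma_r^2(\Xn)$. No bound on $\kappa$ is assumed.

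\subsection{Vanilla Gradient Descent}

Algorithm~\ref{alg:gd} is the algorithm of \cite{LMCC}. There the initialization is described through $\bY=\frac1{2m}\sum_iy_i\ba_i\ba_i^\top$ and the shift $\lambda=\frac1{2m}\sum_iy_i$. The two descriptions agree because $\Mh=\bY-\lambda\bI_n$.

\begin{algorithm}[ht]
\caption{Spectrally Initialized Gradient Descent \cite{LMCC}}\label{alg:gd}
\textbf{Input:} the data $\{(\ba_i,y_i)\}_{i=1}^m$, the rank $r$ and a step size $\mu$.

\textbf{Initialization:} form
\[
\Mh=\frac1{2m}\sum_{i=1}^my_i(\ba_i\ba_i^\top-\bI_n).
\]
Let the diagonal matrix $\boldsymbol\Lambda_0$ hold its $r$ largest eigenvalues, and let $\bU_0$ hold corresponding orthonormal eigenvectors. Set $\bX_0=\bU_0\boldsymbol\Lambda_0^{1/2}$.

\textbf{Gradient loop:} for $t\ge0$, set $\bX_{t+1}=\Phi(\bX_t)$, where $\Phi(\bX)=\bX-\mu\nabla f(\bX)$.
\end{algorithm}

So that the algorithm is defined for all data, negative entries of $\boldsymbol\Lambda_0$ are replaced by zero. None occur on the event that we analyze.

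\subsection{Performance Guarantees}

The data determine $\Xn$ at best up to an orthogonal factor, so we use the Procrustes distance
\[
\dist(\bX,\bZ)=\min_{\bP\in\mathcal{O}^{r\times r}}\|\bX\bP-\bZ\|_\F.
\]
It is symmetric and obeys the triangle inequality. The \emph{aligned error} of $\bX$ is $\bD(\bX)=\bX\bQ-\Xn$, where $\bQ$ attains the minimum in $\dist(\bX,\Xn)$. Ties, here and in the choice of eigenvectors, are broken by a fixed measurable rule.

\begin{theorem}\label{thm:main}
Let $c>0$ be a sufficiently large universal constant. Fix $\Xn$, $m$ and $\mu$ such that
\begin{equation}\label{eq:assume}
m\ge c\,\frac{\|\Xn\|_\F^6}{\sigma_r^6(\Xn)}\,nr\log n
\qquad\text{and}\qquad
\frac{n^{-8}}{\sigma_r^2(\Xn)}\le\mu\le\frac{10^{-4}}{\|\Xn\|_\F^2}.
\end{equation}
With probability at least $1-O(mn^{-7})$, the following bounds hold for all $t\ge0$:
\begin{align}
\dist(\bX_t,\Xn)&\le c_1\big(1-0.5\mu\sigma_r^2(\Xn)\big)^t\,\frac{\sigma_r^2(\Xn)}{\|\Xn\|_\F},\label{eq:main1}\\
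\max_{1\le l\le m}\|\ba_l^\top\bD(\bX_t)\|_2&\le c_2\big(1-0.5\mu\sigma_r^2(\Xn)\big)^t\sqrt{\log n}\;\frac{\sigma_r^2(\Xn)}{\|\Xn\|_\F}.\label{eq:main2}
\end{align}
Here $c_1=10^{-4}$ and $c_2=22c_1$.
\end{theorem}

The main theorem of \cite{LMCC} is the following special case. It is stated there with \eqref{eq:main2} restricted to $t=O(n^5)$.

\begin{corollary}[{\cite[Theorem 1]{LMCC}}]\label{cor:LMCC}
Fix a constant $0<c_4\le10^{-4}$, and let $c$ be a sufficiently large constant. If
\[
m\ge c\,nr^3(r+\sqrt\kappa)\kappa^3\log n\qquad\text{and}\qquad\mu=\frac{c_4}{(r\kappa+\log n)^2\sigma_r^2(\Xn)},
\]
then \eqref{eq:main1} and \eqref{eq:main2} hold for all $t\geq 0$ with probability at least $1-O(mn^{-7})$.
\end{corollary}

\begin{proof}
Put $\beta=\|\Xn\|_\F/\sigma_r(\Xn)$, so that $\kappa\le\beta^2\le r\kappa$. The sample size condition and the upper bound on $\mu$ in \eqref{eq:assume} follow at once. The claim is vacuous unless $m\le n^7$. In that case $c\beta^6\log n\le n^6$, so for large $c$ the dimension $n$ is large and $r\kappa\le n\beta^2\le n^3$. Hence $\mu\sigma_r^2(\Xn)\ge c_4/(4n^6)\ge n^{-8}$.
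\end{proof}

Theorem~\ref{thm:main} has two further consequences.
\begin{itemize}
\item \emph{Sample complexity.} It suffices to have $m\ge c\,nr^4\kappa^3\log n$. The refined sample size in \cite[Remark 1]{LMCC} also satisfies \eqref{eq:assume}.
\item \emph{Computational complexity.} With the largest allowed step size, relative accuracy $\epsilon$ is reached in $O(r\kappa\log(1/\epsilon))$ iterations. The step size of Corollary~\ref{cor:LMCC} gives $O((r\kappa+\log n)^2\log(1/\epsilon))$.
\end{itemize}

\section{Related Work}

Convex programs recover $\Mn$ from $O(nr)$ rank-one measurements \cite{CCG,CZ,KRT}. Gradient descent on \eqref{eq:loss} was analyzed by Cand\`es, Li and Soltanolkotabi \cite{CLS} for $r=1$ and by Sanghavi, Ward and White \cite{SWW} for general $r$, with step sizes that decay polynomially in $n$. Ma, Wang, Chi and Chen \cite{MWCC} reached a step size of order $1/\log n$ for $r=1$ by a leave-one-out argument. For $r=1$, a constant step size is known to work with $m\gtrsim n\,\mathrm{poly}\log m$ samples, even from a random start \cite{CCFM}.

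The closest work is \cite{LMCC}, and we know of no other proof of its theorem. From \cite{LMCC,MWCC} we take the leave-one-out sequences, the plan of bounding their distance to the true iterates by induction, and the remark that the Cauchy--Schwarz inequality suffices at late times. Table~\ref{tab:compare} lists what changes.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{0.19\textwidth}|p{0.37\textwidth}|p{0.34\textwidth}|}
\hline
Step & Proof in \cite{LMCC} & Proof given here\\
\hline\hline
Contraction & Uniform Hessian bounds, a threefold covering, integration along segments & Midpoint identity, lower isometry, residual bound\\
\hline
Stability of $\bX_0$ & Davis--Kahan theorem; separate bounds for eigenvectors, eigenvalues and shift & The same identity\\
\hline
Induction & Three hypotheses, three families of rotations & Two distances\\
\hline
Change of alignment & \cite[Lemma 37]{MWCC}, inside the induction & Lemma~\ref{lem:procrustes}(b), after the induction\\
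\hline
\end{tabular}
\caption{The two proofs of Corollary~\ref{cor:LMCC}.}\label{tab:compare}
\end{table}

Later work on this model includes a Bures--Wasserstein formulation \cite{MLR} and a landscape analysis with overparametrization \cite{McRae}. Cheng \cite{Cheng} analyzes gradient descent through quotient geometry and a secant inequality. That analysis controls $\cT$ on all symmetric matrices, and its sample size is of order $r^2n^8$ or more.

Several of our ingredients have precedents. Contraction in a quotient metric was combined with leave-one-out sequences for the generalized power method in \cite{ZB,Ling}. The lower bound in Lemma~\ref{lem:procrustes}(a) is a variant of \cite[Lemma 5.4]{Tu}, and \eqref{eq:horizontal} is familiar from quotient geometry; see \cite[Proposition 2.4]{Cheng}. Lower isometries such as \eqref{eq:lower} are standard \cite{CCG,CZ,KRT}, and \eqref{eq:spectral} is a version of \cite[Lemma 7.4]{CLS}. The proof of \eqref{eq:upper} splits a vector into its small and large coordinates, a classical device in concentration of measure and covariance estimation \cite{Tal,ALPT}.

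\section{Outline of Theoretical Analysis}

This section states five lemmas and derives Theorem~\ref{thm:main} from them. The lemmas are proved in the appendices.

Dividing $\Xn$ by $\sigma_r(\Xn)$ and multiplying $\mu$ by $\sigma_r^2(\Xn)$ only rescales the iterates, so we assume $\sigma_r(\Xn)=1$. We also assume $m\le n^7$, since the theorem is vacuous otherwise. Write
\begin{equation}\label{eq:params}
\beta=\|\Xn\|_\F\ge1,\qquad L=\log n,\qquad \delta=\frac{r\beta^6nL}{m}\le\frac1c.
\end{equation}
Since $cnL\le m\le n^7$, taking $c$ large makes $\delta$ as small, and $n$ as large, as any prescribed constant. We use this freely; the implicit constants below do not depend on $c$. These conventions and \eqref{eq:assume} are in force in all lemmas.

\subsection{Local Geometry and Error Contraction}

We need four properties of the sensing vectors, which are proved in Appendix~\ref{app:event}.

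\begin{lemma}\label{lem:event}
With probability at least $1-O(mn^{-16})$,
\begin{subequations}\label{eq:event}
\begin{align}
&\|\ba_i\|_2\le2\sqrt n\quad\text{and}\quad\|\ba_i^\top\Xn\|_2\le8\beta\sqrt L&&\text{for all }i,\label{eq:norms}\\
&\|\cT(\bB)\|\le144\Big(\|\bB\|_*+\frac nm\max_i|\ba_i^\top\bB\ba_i|\Big)&&\text{for all symmetric }\bB,\label{eq:upper}\\
&\langle\bB,\cT(\bB)\rangle\ge1.9\|\bB\|_\F^2&&\text{for all symmetric $\bB$ of rank at most }2r,\label{eq:lower}\\
&\|\Mh-\Mn\|\lesssim\beta^2\sqrt{nL/m}.\label{eq:spectral}
\end{align}
\end{subequations}
\end{lemma}

Whenever two factors $\bX,\bZ\in\mathbb{R}^{n\times r}$ are compared, we write
\begin{equation}\label{eq:SVB}
\bS=\frac{\bX+\bZ}2,\qquad\bV=\bX-\bZ,\qquad\bB=\bX\bX^\top-\bZ\bZ^\top=\bS\bV^\top+\bV\bS^\top.
\end{equation}
For any symmetric $\bR,\bR'\in\mathbb{R}^{n\times n}$, expanding the products gives the \emph{midpoint identity}
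\begin{equation}\label{eq:midpoint}
\bR\bX-\bR'\bZ=(\bR-\bR')\bS+\tfrac12(\bR+\bR')\bV,
\qquad\text{where}\qquad
\langle\bV,(\bR-\bR')\bS\rangle=\tfrac12\langle\bB,\bR-\bR'\rangle.
\end{equation}
We call $\bX$ and $\bZ$ \emph{aligned} if $\|\bV\|_\F=\dist(\bX,\bZ)$. By the singular value decomposition, this holds exactly when $\bX^\top\bZ$ is symmetric positive semidefinite. The next lemma, proved in Appendix~\ref{app:procrustes}, relates $\bB$ to the distance between the factors.

\begin{lemma}\label{lem:procrustes}
Let $\bX,\bZ\in\mathbb{R}^{n\times r}$.
\begin{itemize}
\item[(a)] We have $\min\{\sigma_r(\bX),\sigma_r(\bZ)\}\,\dist(\bX,\bZ)\le\|\bB\|_\F\le\|\bB\|_*\le(\|\bX\|_\F+\|\bZ\|_\F)\,\dist(\bX,\bZ)$.
\item[(b)] If $\dist(\bX,\Xn)\le0.1$ and $\dist(\bZ,\Xn)\le0.1$, then $\|\bD(\bX)-\bD(\bZ)\|_\F\le3\beta\,\dist(\bX,\bZ)$.
\end{itemize}
\end{lemma}

Now consider the region
\begin{equation}\label{eq:region}
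\cR=\Big\{\bX:\ \dist(\bX,\Xn)\le2c_1/\beta,\quad\max_i\|\ba_i^\top\bX\|_2\le10\beta\sqrt L\Big\}.
\end{equation}
It is invariant under right multiplication by $\mathcal{O}^{r\times r}$, and it contains $\Xn$ when \eqref{eq:norms} holds. A gradient step brings any two of its points closer together, as we show in Appendix~\ref{app:contraction}.

\begin{lemma}\label{lem:contraction}
Suppose that \eqref{eq:event} holds. Then for all $\bX,\bZ\in\cR$,
\[
\dist\big(\Phi(\bX),\Phi(\bZ)\big)\le(1-0.7\mu)\,\dist(\bX,\bZ).
\]
\end{lemma}

Since $\Phi(\Xn)=\Xn$, the iterates converge linearly provided that they stay in $\cR$.

\subsection{Leave-One-Out Sequences}

For $1\le l\le m$, let $\bX_t^{(l)}$ be the iterates of Algorithm~\ref{alg:gd} when $(\ba_l,y_l)$ is replaced by $(\boldsymbol0,0)$. Thus $\bX_0^{(l)}$ is built from
\[
\Mh^{(l)}=\Mh-\bE_l,\qquad\text{where}\quad\bE_l=\frac{y_l}{2m}(\ba_l\ba_l^\top-\bI_n),
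\]
and the update is
\begin{equation}\label{eq:loo-update}
\bX_{t+1}^{(l)}=\Phi(\bX_t^{(l)})+\frac\mu m\big(\|\ba_l^\top\bX_t^{(l)}\|_2^2-y_l\big)\ba_l\ba_l^\top\bX_t^{(l)}.
\end{equation}
We include the true sequence by setting $\bX_t^{(0)}=\bX_t$, $\Mh^{(0)}=\Mh$ and $\bE_0=\boldsymbol0$.

Put $T_c=n^9$. For $l\ge1$, the matrix $\bD(\bX_t^{(l)})$ is independent of $\ba_l$. The Gaussian tail bound of Lemma~\ref{lem:gauss} and a union bound therefore show that
\begin{equation}\label{eq:loo-tail}
\|\ba_l^\top\bD(\bX_t^{(l)})\|_2\le8\sqrt L\;\dist(\bX_t^{(l)},\Xn)\qquad\text{for all }1\le l\le m,\ 0\le t\le T_c,
\end{equation}
except with probability $\sqrt2\,m(T_c+1)n^{-16}=O(mn^{-7})$. The rest of the proof is deterministic and takes place on the event where \eqref{eq:event} and \eqref{eq:loo-tail} hold. On this event, for the same $l$ and $t$, the triangle inequality gives
\begin{equation}\label{eq:loo-crude}
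\|\ba_l^\top\bX_t^{(l)}\|_2\le9\beta\sqrt L\qquad\text{whenever}\quad\dist(\bX_t^{(l)},\Xn)\le1/8.
\end{equation}

\subsection{Induction and Incoherence}

Let $\rho=1-0.6\mu$ and $\eta=\beta^{-2}\sqrt{L/n}$. By \eqref{eq:params},
\begin{equation}\label{eq:eta}
\eta\le\frac1\beta\qquad\text{and}\qquad\frac{\beta^3\sqrt n\,L^{3/2}}m\le\delta\eta.
\end{equation}
The induction hypotheses are
\begin{subequations}\label{eq:hyp}
\begin{align}
\dist(\bX_t,\Xn)&\le c_1\rho^t/\beta,\label{eq:hyp1}\\
\max_{1\le l\le m}\dist(\bX_t,\bX_t^{(l)})&\le c_1\rho^t\eta.\label{eq:hyp2}
\end{align}
\end{subequations}
Together they imply
\begin{equation}\label{eq:loo-dist}
\dist(\bX_t^{(l)},\Xn)\le2c_1\rho^t/\beta\qquad\text{for all }0\le l\le m.
\end{equation}
Both hypotheses are propagated by Lemma~\ref{lem:contraction}; see Appendix~\ref{app:induction}.

\begin{lemma}\label{lem:induction}
Suppose that \eqref{eq:event} and \eqref{eq:loo-tail} hold. If \eqref{eq:hyp} holds at a time $t<T_c$, then it holds at time $t+1$.
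\end{lemma}

The base case is Lemma~\ref{lem:init} below. With it, the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:induction} and~\ref{lem:init}, \eqref{eq:hyp} holds for all $t\le T_c$, which gives \eqref{eq:main1} for these $t$. Moreover, \eqref{eq:loo-tail}, \eqref{eq:loo-dist} and Lemma~\ref{lem:procrustes}(b) yield
\begin{align*}
\|\ba_l^\top\bD(\bX_t)\|_2
&\le\|\ba_l^\top\bD(\bX_t^{(l)})\|_2+\|\ba_l\|_2\,\|\bD(\bX_t)-\bD(\bX_t^{(l)})\|_\F\\
&\le16c_1\rho^t\sqrt L/\beta+2\sqrt n\cdot3\beta\cdot c_1\rho^t\eta
=22c_1\rho^t\sqrt L/\beta.
\end{align*}
This gives \eqref{eq:main2} for $t\le T_c$.

For $t\ge T_c$ we have $\mu t\ge n$, and hence $\rho^t\le(1-0.5\mu)^te^{-0.1\mu t}\le(1-0.5\mu)^t/\sqrt n$. If \eqref{eq:hyp1} holds at such a time, then for every $l$,
\[
\|\ba_l^\top\bD(\bX_t)\|_2\le2\sqrt n\cdot c_1\rho^t/\beta\le2c_1(1-0.5\mu)^t/\beta.
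\]
This proves \eqref{eq:main2} at time $t$, and with \eqref{eq:norms} it shows that $\bX_t\in\cR$. Lemma~\ref{lem:contraction} with $\bZ=\Xn$ then gives \eqref{eq:hyp1} at time $t+1$. By induction, \eqref{eq:main1} and \eqref{eq:main2} hold for all $t\ge T_c$ as well.
\end{proof}

\subsection{Spectral Initialization}

The matrix $\bX_0$ solves $(\bX\bX^\top-\Mh)\bX=\boldsymbol0$. The left-hand side has the same form as $\nabla f(\bX)$, namely a small residual matrix times $\bX$. Each $\bX_0^{(l)}$ solves this equation up to the contribution of one sample, so \eqref{eq:midpoint} forces it to be close to $\bX_0$. The details are in Appendix~\ref{app:init}.

\begin{lemma}\label{lem:init}
Suppose that \eqref{eq:event} and \eqref{eq:loo-tail} hold. Then \eqref{eq:hyp} holds at time $t=0$.
\end{lemma}

\section{Conclusions}

The theorem of Li, Ma, Chen and Chi follows from a comparison of two factors at their midpoint. The same comparison gives the convergence of the iterates, their stability under the removal of a sample, and the stability of the initialization. We have not improved the factor $r^4$ in the sample size. It enters only when $\bX_0$ is placed within distance $c_1/\beta$ of $\Xn$, so that step is the first obstacle to the $O(nr)$ sample size of convex methods.

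\appendix
\section*{Appendices}

\section{Technical Lemmas}

\begin{lemma}[{\cite[Lemmas 5.2 and 5.4]{Ver}}]\label{lem:net}
There is a set $\mathcal{V}$ of at most $9^n$ unit vectors in $\mathbb{R}^n$ such that $\|\bB\|\le2\max_{\bv\in\mathcal{V}}|\bv^\top\bB\bv|$ for every symmetric $\bB\in\mathbb{R}^{n\times n}$.
\end{lemma}

\begin{lemma}\label{lem:gauss}
Let $\bW\in\mathbb{R}^{n\times r}$ be fixed and nonzero, let $\ba\sim\mathcal{N}(\boldsymbol0,\bI_n)$, and put $u=\|\ba^\top\bW\|_2^2/\|\bW\|_\F^2$. Then $\E u^4\le105$ and $\mathbb{P}(u>64L)\le\sqrt2\,n^{-16}$.
\end{lemma}

\begin{proof}
Expanding over the columns of $\bW$ shows that $u$ is a convex combination of squares of standard normal variables. For $g\sim\mathcal{N}(0,1)$, Jensen's inequality thus gives $\E u^4\le\E g^8=105$ and $\E e^{u/4}\le\E e^{g^2/4}=\sqrt2$. Now apply Markov's inequality.
\end{proof}

\section{Proof of Lemma~\ref{lem:event}}\label{app:event}

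Since $\E e^{\|\ba_i\|_2^2/4}=2^{n/2}$, we have $\mathbb{P}(\|\ba_i\|_2^2>4n)\le e^{-n/2}$. Together with Lemma~\ref{lem:gauss}, this shows that \eqref{eq:norms} fails with probability $O(mn^{-16})$. Each of the other three properties will cost a further $O(e^{-n})$. For a vector $\bv$ in the net $\mathcal{V}$ of Lemma~\ref{lem:net}, we write $z_i=(\ba_i^\top\bv)^2$.

\subsection{Proof of \eqref{eq:upper}}

Let $h(z)=\min\{z,\,nz^2/m\}$. From $e^x\le1+xe^x$ and $\E[z_i^2e^{z_i/4}]=12\sqrt2$ we get
\[
\E e^{h(z_i)/4}\le1+\frac n{4m}\E\big[z_i^2e^{z_i/4}\big]\le e^{5n/m}.
\]
By Markov's inequality, $\sum_ih(z_i)\le36n$ for all $\bv\in\mathcal{V}$, except with probability $9^ne^{-4n}\le e^{-n}$. On this event,
\[
\sum_{i:\,z_i\le m/n}z_i^2\le36m\qquad\text{and}\qquad\sum_{i:\,z_i>m/n}z_i\le36n.
\]
Hence $|\sum_iw_iz_i|\le6\sqrt m\,\|\bw\|_2+36n\|\bw\|_\infty$ for every $\bw\in\mathbb{R}^m$. Take $w_i=\ba_i^\top\bB\ba_i$. Then $\frac1m\sum_iw_iz_i=\bv^\top\cT(\bB)\bv$ and $\frac1m\|\bw\|_2^2=\langle\bB,\cT(\bB)\rangle\le\|\bB\|_*\|\cT(\bB)\|$. Lemma~\ref{lem:net} and the AM--GM inequality give
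\[
\|\cT(\bB)\|\le12\sqrt{\|\bB\|_*\|\cT(\bB)\|}+\frac{72n}m\|\bw\|_\infty
\le\frac12\|\cT(\bB)\|+72\|\bB\|_*+\frac{72n}m\|\bw\|_\infty,
\]
which rearranges to \eqref{eq:upper}.

\subsection{Proof of \eqref{eq:lower}}

Let $\mathcal{B}$ be the set of symmetric matrices of rank at most $2r$ and unit Frobenius norm. Put $q(\bB)=\langle\bB,\cT(\bB)\rangle=\frac1m\sum_i(\ba_i^\top\bB\ba_i)^2$.

Fix $\bB\in\mathcal{B}$, with eigenvalues $\lambda_j$. Then $\ba_i^\top\bB\ba_i$ has the law of $\Tr(\bB)+G$, where $G=\sum_j\lambda_j(g_j^2-1)$ and the $g_j$ are independent standard normal variables. We have $\E G=0$, $\E G^2=2$ and $\E G^4=12+48\sum_j\lambda_j^4\le60$. So $\xi=(\ba_i^\top\bB\ba_i)^2$ satisfies
\[
\E\xi=(\Tr\,\bB)^2+2\ge2,\qquad\E\xi^2\le8(\Tr\,\bB)^4+480\le120(\E\xi)^2.
\]
Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, it follows that $\E e^{-s\xi/\E\xi}\le e^{-s+60s^2}$ for $s>0$. With $s=1/6000$, Markov's inequality gives
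\[
\mathbb{P}\big(q(\bB)\le1.96\big)\le\mathbb{P}\big(q(\bB)\le0.98\,\E\xi\big)\le e^{-m(0.02s-60s^2)}=e^{-ms/100}.
\]

By its eigendecomposition, each $\bB\in\mathcal{B}$ equals $\bU\bW^\top$ for some $\bU,\bW\in[-1,1]^{n\times2r}$. Cut $[-1,1]^{4nr}$ into cubes of side $n^{-5}$, and pick one element of $\mathcal{B}$ for each cube that yields one. Two products from the same cube differ by at most $4rn^{-5}$ in each entry. We thus obtain a $4n^{-3}$-net of $\mathcal{B}$ in the Frobenius norm, with at most $(2n^5)^{4nr}=e^{O(nrL)}$ elements. As $m\ge c\,nrL$, we have $\sqrt q\ge1.4$ on the whole net, except with probability $e^{-n}$. Finally, $\sqrt q$ is a seminorm, and it is at most $4n\|\cdot\|_\F$ under \eqref{eq:norms}. Therefore $\sqrt q\ge1.4-16n^{-2}\ge\sqrt{1.9}$ on $\mathcal{B}$.

\subsection{Proof of \eqref{eq:spectral}}

Fix $\bv\in\mathcal{V}$, and put $u_i=y_i/\beta^2$ and $\zeta_i=\frac12u_i(z_i-1)\mathbf 1\{u_i\le64L\}$. Under \eqref{eq:norms} every indicator equals one, so $\bv^\top\Mh\bv=\frac{\beta^2}m\sum_i\zeta_i$.

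Summing the identity $\E[(\ba_i^\top\bx)^2(z_i-1)]=2(\bx^\top\bv)^2$ over the columns $\bx$ of $\Xn$ gives $\E[\frac12u_i(z_i-1)]=\beta^{-2}\bv^\top\Mn\bv$. By H\"older's inequality, Lemma~\ref{lem:gauss} and $m\le n^7$,
\[
\big|\E\zeta_i-\beta^{-2}\bv^\top\Mn\bv\big|\lesssim\mathbb{P}(u_i>64L)^{1/2}\lesssim n^{-8}\le\sqrt{nL/m}.
\]

Now let $s=\sqrt{n/(mL)}$. Then $64Ls\le64\sqrt\delta\le1/4$, so $|s\zeta_i|\le(z_i+1)/8$. By the Cauchy--Schwarz inequality,
\[
\E\big[\zeta_i^2e^{|s\zeta_i|}\big]\le\big(\E u_i^4\big)^{1/2}\big(\E[(z_i+1)^4e^{(z_i+1)/4}]\big)^{1/2}\le C
\]
for a universal constant $C$. The inequality $e^x\le1+x+x^2e^{|x|}$ then gives $\E e^{\pm s(\zeta_i-\E\zeta_i)}\le e^{Cs^2}$. Since $ms^2\le n$, Markov's inequality shows that
\[
\Big|\frac1m\sum_{i=1}^m(\zeta_i-\E\zeta_i)\Big|\le\frac{(C+4)n}{ms}=(C+4)\sqrt{nL/m},
\]
except with probability $2e^{-4n}$. A union bound over $\mathcal{V}$ and Lemma~\ref{lem:net} complete the proof.

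\section{Proof of Lemma~\ref{lem:procrustes}}\label{app:procrustes}

If $\bU,\bV\in\mathbb{R}^{n\times r}$ and $\bU^\top\bV$ is symmetric, then
\begin{equation}\label{eq:horizontal}
\|\bU\bV^\top+\bV\bU^\top\|_\F^2=2\|\bU\bV^\top\|_\F^2+2\,\Tr\big((\bU^\top\bV)^2\big)\ge2\sigma_r^2(\bU)\|\bV\|_\F^2.
\end{equation}
Note also that rotating $\bX$ or $\bZ$ changes neither $\bB$ nor $\dist(\bX,\bZ)$.

For (a), rotate $\bZ$ so that it is aligned with $\bX$. Then $\bS^\top\bV=\frac12(\bX^\top\bX-\bZ^\top\bZ)$ is symmetric, and $4\bS^\top\bS\succeq\bX^\top\bX+\bZ^\top\bZ$. The latter gives $2\sigma_r^2(\bS)\ge\min\{\sigma_r^2(\bX),\sigma_r^2(\bZ)\}$, so the lower bound is \eqref{eq:horizontal} with $\bU=\bS$. The upper bound follows from $\|\bB\|_*\le2\|\bS\|_\F\|\bV\|_\F$.

For (b), rotate both factors so that $\bX=\Xn+\bD(\bX)$ and $\bZ=\Xn+\bD(\bZ)$. Then $\bV=\bD(\bX)-\bD(\bZ)$ and $\|\bS-\Xn\|\le0.1$. Both factors are aligned with $\Xn$, so $\bX^{\natural\top}\bV$ is symmetric. By \eqref{eq:horizontal} with $\bU=\Xn$,
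\[
\|\bB\|_\F\ge\|\Xn\bV^\top+\bV\bX^{\natural\top}\|_\F-2\|\bS-\Xn\|\,\|\bV\|_\F\ge(\sqrt2-0.2)\|\bV\|_\F\ge\|\bV\|_\F.
\]
On the other hand, $\|\bB\|_\F\le3\beta\,\dist(\bX,\bZ)$ by (a).

\section{Proof of Lemma~\ref{lem:contraction}}\label{app:contraction}

We have $\Phi(\bZ\bP)=\Phi(\bZ)\bP$ for $\bP\in\mathcal{O}^{r\times r}$, so we may assume that $\bX$ and $\bZ$ are aligned. Every point of $\cR$ has Frobenius norm at most $2\beta$ and satisfies $\sigma_r^2\ge(1-2c_1)^2\ge0.99$. Since $\bR(\bX)-\bR(\bZ)=\cT(\bB)$, the identity \eqref{eq:midpoint} gives
\begin{equation}\label{eq:step}
\Phi(\bX)-\Phi(\bZ)=\big(\bV-\mu\cT(\bB)\bS\big)-\tfrac\mu2\big(\bR(\bX)+\bR(\bZ)\big)\bV.
\end{equation}

We begin with the last term. Lemma~\ref{lem:procrustes}(a) gives $\|\bX\bX^\top-\Mn\|_*\le3\beta\cdot2c_1/\beta=6c_1$. Also $|\ba_i^\top(\bX\bX^\top-\Mn)\ba_i|\le100\beta^2L$, because both $\bX$ and $\Xn$ lie in $\cR$. By \eqref{eq:upper},
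\[
\|\bR(\bX)\|\le144(6c_1+100\delta)\le0.1,
\]
and the same holds for $\bZ$. So the last term of \eqref{eq:step} has Frobenius norm at most $0.1\mu\|\bV\|_\F$.

For the first term, note that $\|\bS\|_\F\le2\beta$ and $\|\ba_i^\top\bS\|_2\le10\beta\sqrt L$. Hence \eqref{eq:upper} gives
\[
\|\cT(\bS\bS^\top)\|\le144(4\beta^2+100\delta)\le1000\beta^2.
\]
Put $q=\langle\bB,\cT(\bB)\rangle$. For any $\bW\in\mathbb{R}^{n\times r}$, the Cauchy--Schwarz inequality yields
\[
\langle\bW,\cT(\bB)\bS\rangle^2
=\Big(\frac1m\sum_{i=1}^m(\ba_i^\top\bB\ba_i)(\ba_i^\top\bS\bW^\top\ba_i)\Big)^2
\le\frac qm\sum_{i=1}^m\|\ba_i^\top\bS\|_2^2\|\ba_i^\top\bW\|_2^2
=q\,\langle\bW,\cT(\bS\bS^\top)\bW\rangle.
\]
Thus $\|\cT(\bB)\bS\|_\F^2\le1000\beta^2q$. Moreover $\langle\bV,\cT(\bB)\bS\rangle=q/2$ by \eqref{eq:midpoint}, and $q\ge1.9\cdot0.99\,\|\bV\|_\F^2$ by \eqref{eq:lower} and Lemma~\ref{lem:procrustes}(a). Since $\mu\beta^2\le10^{-4}$,
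\[
\|\bV-\mu\cT(\bB)\bS\|_\F^2\le\|\bV\|_\F^2-\mu q+1000\mu^2\beta^2q\le\|\bV\|_\F^2-0.9\mu q\le(1-1.6\mu)\|\bV\|_\F^2.
\]
So the first term of \eqref{eq:step} has Frobenius norm at most $(1-0.8\mu)\|\bV\|_\F$. Adding the two bounds proves the lemma.

\section{Proof of Lemma~\ref{lem:induction}}\label{app:induction}

Let $0\le k\le m$ and $1\le l\le m$. By \eqref{eq:loo-dist}, the bound \eqref{eq:loo-crude} applies. Together with \eqref{eq:hyp2}, it gives
\[
\|\ba_l^\top\bX_t^{(k)}\|_2\le\|\ba_l^\top\bX_t^{(l)}\|_2+\|\ba_l\|_2\,\dist(\bX_t^{(k)},\bX_t^{(l)})\le9\beta\sqrt L+2\sqrt n\cdot2c_1\eta\le10\beta\sqrt L.
\]
Hence all the matrices $\bX_t^{(k)}$ lie in $\cR$. Lemma~\ref{lem:contraction}, applied to $\bX_t$ and $\Xn$, proves \eqref{eq:hyp1} at time $t+1$.

Next, \eqref{eq:loo-tail}, \eqref{eq:loo-crude} and \eqref{eq:loo-dist} give
\[
\big|\|\ba_l^\top\bX_t^{(l)}\|_2^2-y_l\big|\le\|\ba_l^\top\bD(\bX_t^{(l)})\|_2\,\big(\|\ba_l^\top\bX_t^{(l)}\|_2+\|\ba_l^\top\Xn\|_2\big)\lesssim c_1\rho^tL.
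\]
By \eqref{eq:loo-update} and \eqref{eq:eta}, it follows that
\[
\|\bX_{t+1}^{(l)}-\Phi(\bX_t^{(l)})\|_\F\lesssim\frac\mu m\cdot c_1\rho^tL\cdot\sqrt n\cdot\beta\sqrt L\le\delta\mu\,c_1\rho^t\eta.
\]
Applying Lemma~\ref{lem:contraction} to $\bX_t$ and $\bX_t^{(l)}$, we conclude that
\[
\dist(\bX_{t+1},\bX_{t+1}^{(l)})\le\big(1-0.7\mu+O(\delta)\mu\big)\,c_1\rho^t\eta\le c_1\rho^{t+1}\eta,
\]
which is \eqref{eq:hyp2} at time $t+1$.

\section{Proof of Lemma~\ref{lem:init}}\label{app:init}

By \eqref{eq:norms}, $\|\bE_l\|\lesssim\beta^2nL/m$. In view of \eqref{eq:spectral}, there is therefore a number
\[
\gamma\lesssim\beta^2\sqrt{nL/m}=\frac{\sqrt\delta}{\beta\sqrt r}
\]
such that $\|\bE_l\|\le\gamma$ and $\|\Mh^{(l)}-\Mn\|\le\gamma$ for all $0\le l\le m$. By Weyl's inequality, the $r$ largest eigenvalues of $\Mh^{(l)}$ are at least $1-\gamma$, and the others lie in $[-\gamma,\gamma]$. Consequently, $\bZ=\bX_0^{(l)}$ and all its rotations satisfy
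\begin{equation}\label{eq:critical}
\sigma_r^2(\bZ)\ge1-\gamma,\qquad\|\bZ\bZ^\top-\Mh^{(l)}\|\le\gamma,\qquad(\bZ\bZ^\top-\Mh^{(l)})\bZ=\boldsymbol0.
\end{equation}
The matrix $\bZ\bZ^\top-\Mn$ has rank at most $2r$ and spectral norm at most $2\gamma$. Lemma~\ref{lem:procrustes}(a) then gives, for small $\delta$,
\[
\dist(\bX_0^{(l)},\Xn)\le\frac{2\gamma\sqrt{2r}}{\sqrt{1-\gamma}}\le\frac{c_1}\beta.
\]
For $l=0$ this is \eqref{eq:hyp1}. For $l\ge1$ it shows that \eqref{eq:loo-crude} applies at $t=0$.

Now fix $l\ge1$. Let $\bX=\bX_0$, and let $\bZ$ be a rotation of $\bX_0^{(l)}$ that is aligned with $\bX$. Put $\bR=\bX\bX^\top-\Mh$ and $\bR'=\bZ\bZ^\top-\Mh$, so that $\bR-\bR'=\bB$. By \eqref{eq:critical}, we have $\bR\bX=\boldsymbol0$, $\bR'\bZ=-\bE_l\bZ$ and $\|\bR\|,\|\bR'\|\le2\gamma$. Taking the inner product of \eqref{eq:midpoint} with $\bV$ and using Lemma~\ref{lem:procrustes}(a), we obtain
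\[
\langle\bV,\bE_l\bZ\rangle\ge\tfrac12\|\bB\|_\F^2-2\gamma\|\bV\|_\F^2\ge\tfrac13\|\bV\|_\F^2.
\]
Hence, by \eqref{eq:norms}, \eqref{eq:loo-crude} and \eqref{eq:eta},
\[
\dist(\bX_0,\bX_0^{(l)})\le3\|\bE_l\bZ\|_\F\le\frac{3y_l}{2m}\big(\|\ba_l\|_2\|\ba_l^\top\bZ\|_2+\|\bZ\|_\F\big)\lesssim\frac{\beta^3\sqrt n\,L^{3/2}}m\le\delta\eta.
\]
For small $\delta$ this proves \eqref{eq:hyp2} at $t=0$.

\end{document}
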